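# Doubling a letter: an elementary proof of the density theorem for free groups and $\mathbb Z^k$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kapovich, Rivin, Schupp and Shpilrain proved that the density of an $SL(k,\mathbb Z)$-invariant subset of $\mathbb Z^k$ equals the annular density of its preimage in the free group. Their proof uses a local limit theorem and the ergodicity of $SL(k,\mathbb Z)$ on $\mathbb R^k$. We give a short, self-contained proof that uses neither. The substitution $a\mapsto aa$ shows that the abelianization of a random word has an almost translation-invariant law, and Möbius inversion does the rest. The proof also gives an error term that is uniform in the set.

## 1. Introduction

Let $F$ be the free group on $a_1,\dots,a_k$, where $k\ge2$. Let $\alpha:F\to\mathbb Z^k$ be the abelianization map, $\alpha(a_i)=e_i$. Let $W_n$ be a uniformly random reduced word of length $n$. For $S\subseteq\mathbb Z^k$ and $1\le p\le\infty$, put
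$$
s_n(S)=\mathbb P\big(\alpha(W_n)\in S\big),\qquad
b_{n,p}(S)=\frac{\#\{z\in S:\|z\|_p\le n\}}{\#\{z\in\mathbb Z^k:\|z\|_p\le n\}}.
$$
The *strict asymptotic density* $\rho_p(S)$ is the limit of $b_{n,p}(S)$. The *strict annular density* of $\alpha^{-1}(S)$ is the limit of $\frac12(s_{n-1}(S)+s_n(S))$.

The main theorem of Kapovich, Rivin, Schupp and Shpilrain [4, Theorem A] says that, if $S$ is $SL(k,\mathbb Z)$-invariant, then all these limits exist and are equal. We prove it in the following form.

**Theorem.** *Let $S\subseteq\mathbb Z^k$ be $SL(k,\mathbb Z)$-invariant, and put*
$$
T=\{t\ge1: te_1\in S\},\qquad \delta=\frac1{\zeta(k)}\sum_{t\in T}\frac1{t^k}.
$$
*Then for all $\eta>0$, $n\ge2$ and $1\le p\le\infty$,*
$$
b_{n,p}(S)=\delta+O(n^{-1+\eta}),\qquad
\frac{s_{n-1}(S)+s_n(S)}2=\delta+O(n^{-1/2+\eta}).
$$

Throughout, implied constants depend only on $k$ and $\eta$.

### Previous work

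The proof in [4] has three outside inputs:

- the classical density of lattice points with a given gcd;
- the ergodicity of $SL(k,\mathbb Z)$ on $\mathbb R^k$, applied to weak limits of counting measures;
- the local limit theorem for free groups, due to Rivin [8] and Sharp [9].

Antolín, Ciobanu and Viles [1] extended the theorem to surface groups by the same method. Petridis and Risager [7] proved an analogue for conjugacy classes, valid for every set that has a density in Euclidean balls. They avoid ergodicity, but they need a strengthened local limit theorem, which they derive from Ihara's identity and Fourier analysis. For the particular set of points with gcd $1$, Cordes, Duchin, Duong, Ho and Sánchez [3] reach the value $1/\zeta(k)$ by studying the non-backtracking walk modulo primes. Every proof of the full theorem that I know of passes through a local limit theorem.

### What is new

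The contribution is the proof, with the error terms as a by-product. It uses none of the three inputs above, and no Fourier analysis or Gaussian approximation. It never finds the law of $\alpha(W_n)$, even approximately. It only compares laws with their translates.

**Definition.** A random vector $X\in\mathbb Z^k$ is *$\varepsilon$-invariant* if
$$
\big|\mathbb E f(X+e_i)-\mathbb E f(X)\big|\le\varepsilon\|f\|_\infty
$$
for every $i$ and every bounded $f:\mathbb Z^k\to\mathbb R$.

A uniform point of a large ball is almost invariant in this sense. Lemma 1 implies that the abelianization of a random word from two consecutive spheres is too. Lemma 2 says that any such vector lies in $S$ with probability close to $\delta$. So both densities come from one computation.

Some of the ideas have precedents. Comparing different lengths by changing one marked pattern is in the spirit of Kesten's ratio argument for self-avoiding walks [5]. The Möbius step in Lemma 2 resembles a computation of Cilleruelo, Fernández and Fernández for the binomial distribution [2, Lemma 2.2]. Martineau [6] studies the gcd along Følner sequences and points out that almost invariance alone does not determine its limit law. Lemma 2 shows that almost invariance at a polynomial rate does.

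## 2. Doubling a letter

**Lemma 1.** *For every letter $a\in\{a_1^{\pm1},\dots,a_k^{\pm1}\}$, every $n\ge1$ and every bounded $f$,*
$$
\big|\mathbb E f\big(\alpha(W_n)+\alpha(a)\big)-\mathbb E f\big(\alpha(W_{n+1})\big)\big|\le\frac{6k}{\sqrt n}\,\|f\|_\infty .
$$

*Proof.* Put $q=2k-1$, so that there are $2kq^{n-1}$ reduced words of length $n$. Let $N_1(w)$ and $N_2(w)$ count the occurrences of $a$ and of $aa$ in $w$, overlaps allowed.

The map
$$
u\,\underline{a}\,v\ \longmapsto\ u\,\underline{aa}\,v
$$
is a bijection from reduced words of length $n$ with a marked $a$ to reduced words of length $n+1$ with a marked $aa$. It adds $\alpha(a)$ to the abelianization. Hence
$$
\sum_{|w|=n}N_1(w)\,f\big(\alpha(w)+\alpha(a)\big)=\sum_{|w|=n+1}N_2(w)\,f\big(\alpha(w)\big).
$$
Dividing by $nq^{n-1}$ gives
$$
\mathbb E\big[R_1\,f(\alpha(W_n)+\alpha(a))\big]=\mathbb E\big[R_2\,f(\alpha(W_{n+1}))\big],
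$$
where $R_1=2kN_1(W_n)/n$ and $R_2=2kqN_2(W_{n+1})/n$. It therefore suffices to show that $\mathbb E|R_m-1|\le3k/\sqrt n$ for $m=1,2$. This is a variance estimate.

Generate $W_n=x_1\cdots x_n$ letter by letter: $x_1$ is uniform, and $x_{j+1}$ is uniform among the $q$ letters other than $x_j^{-1}$. By symmetry each $x_j$ is uniform. The probabilities $P_r(y)=\mathbb P(x_{j+r}=y\mid x_j=a)$ satisfy $P_{r+1}(y)=(1-P_r(y^{-1}))/q$, that is,
$$
P_{r+1}(y)-\tfrac1{2k}=-\tfrac1q\Big(P_r(y^{-1})-\tfrac1{2k}\Big).
$$
So $|P_r(y)-\frac1{2k}|\le q^{-r}$ for all $r\ge0$.

Fix $m\in\{1,2\}$, and let $I_j$ be the indicator that an occurrence of $a^m$ starts at position $j$. Its mean is $\beta=q^{1-m}/(2k)$, and $R_m=(I_1+\dots+I_n)/(n\beta)$. In particular $\mathbb ER_m=1$. For $r\ge1$,
$$
\mathbb P(I_{j+r}=1\mid I_j=1)=q^{1-m}P_{r-m+1}(a),
$$
which is within $q^{-r}$ of $\beta$. Thus $|\operatorname{Cov}(I_j,I_{j+r})|\le\beta q^{-r}$, and this also holds for $r=0$. Since $q\ge3$,
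$$
\big(\mathbb E|R_m-1|\big)^2\le\operatorname{Var}R_m\le\frac{1}{n\beta}\Big(1+2\sum_{r\ge1}q^{-r}\Big)\le\frac2{n\beta}\le\frac{9k^2}n.\qquad\blacksquare
$$

## 3. Almost invariant vectors

Let $\tau(m)$ be the number of divisors of $m$. We use the elementary bound $\tau(m)=O(m^\eta)$. To see it, write $\tau(m)/m^\eta$ as the product of $(r+1)\ell^{-r\eta}$ over the prime powers $\ell^r$ exactly dividing $m$. Each factor is bounded in terms of $\eta$, and is at most $1$ once $\ell^\eta\ge2$.

For a vector $z$, we write $d\mid z$ when $d$ divides every coordinate.

**Lemma 2.** *Let $S$ and $\delta$ be as in the Theorem, and let $n\ge2$ be an integer. If $X$ is $\varepsilon$-invariant and takes values in $[-n,n]^k$, then for every $\eta>0$,*
$$
\mathbb P(X\in S)=\delta+O\big((\varepsilon+1/n)\,n^\eta\big).
$$

*Proof.* We may assume that $\eta<1$.

**Step 1: write $\mathbf 1_S$ as a divisor sum.** Since $k\ge2$, the Euclidean algorithm carries any $z\ne0$ to $\gcd(z)e_1$ by an element of $SL(k,\mathbb Z)$. So such a $z$ lies in $S$ exactly when $\gcd(z)\in T$. Let $\mu$ be the Möbius function and put $h(d)=\sum_{t\mid d,\ t\in T}\mu(d/t)$. Then
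$$
\mathbf 1_S(z)=\sum_{d\mid z}h(d)\quad(z\ne0),\qquad |h(d)|\le\tau(d),\qquad \sum_{d\ge1}\frac{h(d)}{d^k}=\delta. \tag{1}
$$
The first identity is Möbius inversion. The last comes from multiplying $\sum_{t\in T}t^{-k}$ by $\sum_m\mu(m)m^{-k}=1/\zeta(k)$.

**Step 2: a divisibility condition can be replaced by its density.** The function $\psi_d(x)=\lceil x/d\rceil-x/d$ takes values in $[0,1)$, and for integers $x$,
$$
\psi_d(x+1)-\psi_d(x)=\mathbf 1[d\mid x]-\tfrac1d .
$$
Let $g_d$ be finitely many bounded functions on $\mathbb Z^k$ that do not depend on the $i$-th coordinate. Applying $\varepsilon$-invariance to $f(z)=\sum_d\psi_d(z_i)g_d(z)$ gives
$$
\Big|\,\mathbb E\sum_d\Big(\mathbf 1[d\mid X_i]-\frac1d\Big)g_d(X)\Big|\le\varepsilon\,\sup_z\sum_d|g_d(z)|. \tag{2}
$$

**Step 3: make the replacement in each coordinate.** Write $z=(z_1,y)$ and $X=(X_1,Y)$, and put $D=\max_{m\le n}\tau(m)$. Apply (2) with $i=1$ and
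$$
g_d(z)=h(d)\,\mathbf 1\big[\,d\mid y,\ 0<\|y\|_\infty\le n\,\big]\qquad(1\le d\le n).
$$
At any $z$, at most $D$ of these are nonzero, and each has absolute value at most $D$. By (1) we obtain
$$
\Big|\,\mathbb P(X\in S,\ Y\ne0)-\sum_{d\le n}\frac{h(d)}d\,\mathbb P(d\text{ divides }Y,\ Y\ne0)\Big|\le\varepsilon D^2. \tag{3}
$$

Next fix $d$. For $i=2,\dots,k$, apply (2) to the single function $g_d(z)=\prod_{j>i}\mathbf 1[d\mid z_j]$. Together these $k-1$ estimates show that $\mathbb P(d\text{ divides }Y)$ is within $(k-1)\varepsilon$ of $d^{1-k}$. Also, $\varepsilon$-invariance for $f(z)=\mathbf 1[z_k\ge1]$ gives $\mathbb P(Y=0)\le\mathbb P(X_k=0)\le\varepsilon$. Hence
$$
\big|\mathbb P(d\text{ divides }Y,\ Y\ne0)-d^{1-k}\big|\le k\varepsilon .
$$
Substituting this into (3), and using $\mathbb P(Y=0)\le\varepsilon$ once more, we get
$$
\Big|\,\mathbb P(X\in S)-\sum_{d\le n}\frac{h(d)}{d^k}\Big|\le\varepsilon\Big(1+D^2+kD\sum_{d\le n}\frac1d\Big).
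$$
By the divisor bound, the right side is $O(\varepsilon n^\eta)$. By the same bound and (1), the sum on the left is $\delta+O(n^{-1+\eta})$. $\blacksquare$

## 4. Proof of the Theorem

**Balls.** Let $X$ be uniform on $B=\{z\in\mathbb Z^k:\|z\|_p\le n\}\subseteq[-n,n]^k$. At most $(2n+1)^{k-1}$ lines parallel to $e_i$ meet $B$. Each meets it in consecutive lattice points, along which the sum of $f(z+e_i)-f(z)$ telescopes to at most $2\|f\|_\infty$ in absolute value. Moreover $|B|\ge(n/k)^k$, because $B$ contains all lattice points of $[0,n/k]^k$. So $X$ is $O(1/n)$-invariant, and Lemma 2 gives the first estimate.

**Annuli.** Let $Z_n$ be $\alpha(W_{n-1})$ or $\alpha(W_n)$, according to an independent fair coin. Then $Z_n\in[-n,n]^k$ and
$$
\mathbb P(Z_n\in S)=\tfrac12\big(s_{n-1}(S)+s_n(S)\big).
$$
Put $\varepsilon=6k/\sqrt{n-1}$. Apply Lemma 1 first to the letter $a_i$ and the function $f$, and then to the letter $a_i^{-1}$ and the function $f(\,\cdot+e_i)$. This gives
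$$
\begin{aligned}
\big|\mathbb Ef(\alpha(W_{n-1})+e_i)-\mathbb Ef(\alpha(W_n))\big|&\le\varepsilon\|f\|_\infty,\\
\big|\mathbb Ef(\alpha(W_n)+e_i)-\mathbb Ef(\alpha(W_{n-1}))\big|&\le\varepsilon\|f\|_\infty.
\end{aligned}
$$
Averaging the two shows that $Z_n$ is $\varepsilon$-invariant. Lemma 2 gives the second estimate. $\blacksquare$

The last step also explains why annular density is the right notion: a unit translation approximately interchanges the laws coming from two consecutive spheres.

## 5. The applications

The proof of the Theorem is complete. We add short derivations of the other density values found in [4].

**Visible elements.** Take $T=\{t\}$. The words $w$ with $\gcd\alpha(w)=t$ have strict annular density $1/(t^k\zeta(k))$.

**Even and odd spheres.** For $S$ as in the Theorem and $h$ as in (1),
$$
\lim_{m\to\infty}s_{2m}(S)=\sum_{d\ge1}\frac{\gcd(2,d)\,h(d)}{d^k},\qquad
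\lim_{m\to\infty}s_{2m-1}(S)=\sum_{d\text{ odd}}\frac{h(d)}{d^k}.
$$

To prove this, let $Mz=(z_1+\dots+z_k,z_2,\dots,z_k)$, and put $X=MZ_n$ with $n=2m$. The matrix $M$ lies in $SL(k,\mathbb Z)$, so it preserves $S$. The vector $X$ lies in $[-n,n]^k$. It is $2\varepsilon$-invariant, with $\varepsilon$ as above, because $M^{-1}e_i$ is $e_1$ or $e_i-e_1$. The parity of $X_1$ is that of the length of the word, so
$$
s_n(S)=2\,\mathbb P(X\in S,\ X_1\text{ even}).
$$
Now repeat Step 3 of Lemma 2, with the condition $d\mid X_1$ replaced by $\operatorname{lcm}(2,d)\mid X_1$. The error bounds are unchanged, and the main term becomes $\sum_d h(d)d^{1-k}/\operatorname{lcm}(2,d)$. This gives the first limit. The second follows by subtracting it from $2\delta$.

For $T=\{1\}$ we have $h=\mu$. We recover the values $4/\pi^2$ and $8/\pi^2$ of [4] for $k=2$, and the values of [1] for free groups of any rank.

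**Test elements in rank two.** A word $w$ is a *test element* if every endomorphism of $F$ fixing $w$ is an automorphism. For $k=2$, the test elements have strict annular density $1-6/\pi^2$. As in [4], this follows from Turner's theorem [10]: an element of a free group of finite rank is a test element if and only if it lies in no proper retract.

If $\gcd\alpha(w)=1$, choose a homomorphism $\lambda:F\to\mathbb Z$ with $\lambda(w)=1$. The endomorphism $g\mapsto w^{\lambda(g)}$ fixes $w$ and has cyclic image, so $w$ is not a test element.

Conversely, suppose that $w\ne1$ is neither a test element nor a proper power. By Turner's theorem it lies in a proper retract. That retract is cyclic, since a retraction of $F$ with image of rank two is injective by the Hopf property, and hence is the identity. So the retraction has the form $g\mapsto u^{\lambda(g)}$ for a homomorphism $\lambda:F\to\mathbb Z$. From $w=u^{\lambda(w)}$ we get $\lambda(w)=\pm1$, and therefore $\gcd\alpha(w)=1$.

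Finally, a proper power of length $n$ has reduced form $vu^mv^{-1}$ with $m\ge2$, so $|vu|\le n/2$. There are $O(n3^{n/2})$ such words among the $4\cdot3^{n-1}$ reduced words of length $n$, which is a negligible proportion. The test elements therefore have strict annular density $1-1/\zeta(2)=1-6/\pi^2$.
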